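\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Semi-supervised regression: the exact minimax value of unlabeled data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider regression with $n$ labeled and $m$ unlabeled observations, an arbitrary bounded working model, and no assumption on the distribution except that the label is bounded. For a misspecified linear model of fixed dimension, unlabeled data are known to reduce the asymptotic variance by a constant factor. We show that they can also improve the \emph{rate} of the minimax excess risk, and we determine the largest possible improvement. Suppose that $\ve^{-q}$ labels suffice for excess risk $\ve$ when the distribution of the covariates is known. Without unlabeled data the exponent is then at most $q$ for $1<q\le2$, at most $2q-2$ for $2\le q\le3$, and at most $q+1$ for $q\ge3$. For every $q>2$ the bound is attained by a linear model with an $\ell_1$ constraint, in which an unlabeled observation is as useful as a labeled one until the best rate is reached. When the model is correct, unlabeled data are worth at most a constant factor, whatever the model. We also find the worst-case excess risk of finite-dimensional linear regression as a function of both sample sizes and of the amount of misspecification.
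\end{abstract}

\section{Introduction}

\subsection{Background and contribution}

In many regression problems the covariates $X$ are cheap and the label $Y$ is expensive. The statistician then holds $n$ observations of $(X,Y)$ and $m$ further observations of $X$ alone, and would like to know what the second sample is worth. The classical answer, given for example by \citet{Little}, is that it is worth nothing. \citet{Azriel} showed that this answer depends on the model being correct. If $E(Y|X)$ is not linear, unlabeled data can be used to estimate the best linear predictor with a smaller asymptotic variance than that of the least squares estimate (LSE). Related improvements were obtained by \citet{Chakrabortty}, \citet{Zhang} and \citet{PPI}. In these works the improvement is in the constant, and the rate of convergence is unchanged.

Better rates have been obtained by restricting the distribution, typically by assuming that the regression function respects clusters or a low-dimensional structure in the covariates \citep{Lafferty,Singh}. In classification, knowledge of the marginal distribution of $X$ can also help at particular marginals \citep{Darnstadt,Golovnev}. When the worst case is taken over all distributions, however, the known results are negative. This holds for binary classification \citep{BenDavid,Gopfert}, and \citet{Asilis} proved it for every bounded loss when the labels are generated by a member of the model without noise. The prevailing view is that unlabeled data do not improve distribution-free minimax rates; see the account in \citet{Dughmi}.

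We show that this view is false for regression with a misspecified model, and we find the exact extent to which it fails. Let $R(n,m)$ be the minimax excess risk of a model over all distributions with $|Y|\le1$, where $m=\infty$ means that the marginal of $X$ is known. Define
\begin{equation}\label{eq:psi}
\psi(\alpha)=
\begin{cases}
\alpha/(1+\alpha), & 0<\alpha\le 1/3,\\
\alpha/(2-2\alpha), & 1/3\le\alpha\le 1/2,\\
\alpha, & 1/2\le \alpha<1.
\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, has two parts. First, for every model, $R(n,\infty)=O(n^{-\alpha})$ implies $R(n,0)=O(n^{-\psi(\alpha)})$, with an additional logarithm at $\alpha=1/2$. Second, for every $\alpha<1/2$ there is a linear model with an $\ell_1$ constraint for which
\[
R(n,m)\asymp n^{-\alpha}+(n+m)^{-\psi(\alpha)}\qquad\text{for all $n$ and $m$}.
\]
For instance, about $n^{4/3}$ unlabeled observations can turn the rate $n^{-1/4}$ into $n^{-1/3}$, and no amount of unlabeled data can do more. As far as we know, this is the first example in which unlabeled data improve a distribution-free minimax rate for unrestricted predictors.

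Two further results complete the picture. Theorem \ref{thm:lin} shows that a polynomial saving of labels is present already in linear regression on a single categorical predictor. Theorem \ref{thm:correct} shows that under correct specification, with noisy labels, the saving is at most an absolute constant for every model. Thus the dichotomy of \citet{Azriel} between correct and wrong models holds in general, and on the wrong side it concerns rates.

The closest work on the supervised problem is \citet{RST}. They bounded the minimax excess risk in terms of empirical entropy and showed that misspecification can slow the rate for large models. We use their upper bound in the proof of Theorem \ref{thm:main}(i). They did not compare known and unknown marginals.

\subsection{Assumption-lean prediction}

As in \citet{Buja}, the model is a benchmark and is not believed to be true. The aim is to predict a new label as well as the best member of the model does. Three features of this formulation matter here.

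First, nothing relates the marginal of $X$ to the conditional distribution of $Y$. The worst case is taken over both, also when the marginal is revealed to the statistician.

Second, the worst case is taken separately at each sample size. An effect that disappears when the distribution is fixed and $n\to\infty$ can therefore determine the minimax rate.

Third, the predictor need not belong to the model. \citet{MVZ} showed that in unbounded linear regression, knowing the second moments of $X$ helps procedures that must return a linear function, while non-linear procedures attain the same order of expected risk without this knowledge. Our lower bounds hold for all procedures, so the advantage that we find cannot be removed by a better supervised method.

\subsection{The argument in a nutshell}

Call the amount by which a predictor reduces the mean squared error, relative to the predictor $0$, its \emph{gain}. Suppose that the members of the model are bounded by a small number $b$. If the model is correct, the best gain is at most $b^2$. If it is wrong, $E(Y|X)$ may be of order one and the best gain may be close to $2b$.

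A predictor does not have to find the best member. It only has to collect as much gain from some source. For example, let $X$ be uniform on $k$ points, with an arbitrary sign attached to each point. Repeating the labels that were already seen gains about $n/k$. Hence order $bk$ labels suffice, although order $k$ labels are needed to learn the signs. This observation is familiar from weak learning \citep{GKS}.

If $X$ is spread over many more than $k$ points, repetitions are too rare to help. For this case we build a model in which the \emph{support} of a member essentially determines its values. Any $k+2$ distinct points of the support, even without labels, confine the member to a short list. On the other hand, fewer than $k$ labeled points say almost nothing about the next label. This is a threshold scheme in the sense of \citet{Shamir}, with the covariates serving as shares.

Now take any distribution. If the covariates that matter are concentrated on about $k$ points, we repeat labels. If they are not, the unlabeled sample produces the short list. In both cases order $bk$ labels suffice, whereas a supervised procedure needs order $k$. Combining all scales $b$, with $k=b^{-p}$, gives the rates $n^{-1/(p-1)}$ and $n^{-1/p}$, which is the first line of \eqref{eq:psi}. The second line arises when the usual nonparametric rate $n^{-2/(p+2)}$ is slower than $n^{-1/(p-1)}$.

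Section \ref{sec:prel} defines the risks. Section \ref{sec:main} contains the main results and Section \ref{sec:correct} treats correct models. Section \ref{sec:dis} lists some open questions. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

We observe $(X^{(1)},Y^{(1)}),\ldots,(X^{(n)},Y^{(n)})$, i.i.d.\ from a distribution $P$ on $\X\times[-1,1]$, and an independent sample $X^{(n+1)},\ldots,X^{(n+m)}$ from its marginal $P_X$. Put $N=n+m$. Following \citet{Azriel}, we call the case $m=\infty$, in which $P_X$ is known, \emph{total information}.

A \emph{model} $\F$ is a non-empty set of functions from $\X$ to $[-1/2,1/2]$. To avoid questions of measurability we take $\X$ to be countable, except in Section \ref{sec:lin}. We assume that $\F$ is closed under pointwise limits, which changes none of the risks below.

Write $\theta(x)=E(Y|X=x)$, and let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L_2(P_X)$. The gain of a function $f$ is
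\[
G(f)=E(Y^2)-E\{Y-f(X)\}^2=2\ip{\theta}{f}-\|f\|^2 .
\]
Gains add over functions with disjoint supports. The excess risk of a predictor $\hat f$ is $\sup_{f\in\F}G(f)-EG(\hat f)$, and the minimax excess risk is
\[
R(n,m)=\inf_{\hat f}\,\sup_{P}\Big\{\sup_{f\in\F}G(f)-EG(\hat f)\Big\}.
\]
We write $R_\Delta(n,m)$ when the supremum is restricted to distributions with $\inf_{f\in\F}\|\theta-f\|\le\Delta$. In particular, $R_0$ is the usual minimax risk for estimating $\theta$ when the model is correct.

Truncating a predictor to $[-1,1]$, or averaging it over auxiliary randomness, cannot decrease its gain. Labels can be discarded, and an unlabeled sample can be simulated from a known marginal. Hence
\begin{equation}\label{eq:trivial}
R(n,m)\ \ge\ \max\{R(n+m,0),\,R(n,\infty)\}.
\end{equation}
The next proposition goes in the other direction. Its proof treats the empirical distribution of the covariates as a known marginal, a device used in the noiseless setting by \citet{Asilis} and \citet{Dughmi}.

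\begin{proposition}\label{prop:couple}
For every model, every finite $m$ and every $1\le k\le n$,
\[
R(n,m)\le R(k,\infty)+\frac{4k}{N+1}.
\]
\end{proposition}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to constants that do not depend on $n$, $m$ or $P$.

\section{Main results}\label{sec:main}

We start with linear regression in finite dimension. It shows the phenomenon in a familiar setting, and its estimator is an ingredient of the general construction.

\subsection{Finitely many covariates}\label{sec:lin}

Let $\X$ be a compact set that spans $\mathbb{R}^D$, and let $K\subset\mathbb{R}^D$ be compact and convex with $0\in K$. Suppose that $|\beta^Tx|\le b\le1/2$ for all $\beta\in K$ and $x\in\X$. The model is $\F=\{x\mapsto\beta^Tx:\beta\in K\}$, and $R=R_1$.

Split the data into $n_1$ labeled observations and $N_1$ other covariate vectors $X_1,\ldots,X_{N_1}$. Let $\hat\gamma$ be the average of $XY$ over the first part. For a positive definite matrix $\Lambda$ and a constant $c>0$, define
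\begin{equation}\label{eq:est}
\hat\beta=c\,N_1S^{-1}\hat\gamma,\qquad S=\Lambda+\sum_{i=1}^{N_1}X_iX_i^T .
\end{equation}
This is a shrunken ridge estimate in which the second moments are computed from covariates alone. For a categorical predictor, it divides the sum of the labels in each category by a smoothed count of that category.

\begin{theorem}\label{thm:lin}
Let $n\ge2$, $0\le m\le\infty$ and $0\le\Delta\le1$, and put
\[
\rho=\min\left\{\,b(b+\Delta),\ \ \Big[\frac{b^4D}{n}\Big(1+\frac{D}{n+m}\Big)\Big]^{1/3},\ \ \frac Dn\,\right\}.
\]
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] For every linear model as above, $R_\Delta(n,m)\le C\rho$. The three terms are attained by the zero predictor, by \eqref{eq:est}, and by the LSE over $K$, respectively.
\item[(ii)] If $K=[-b,b]^D$ and $\X$ contains the unit vectors $e_1,\ldots,e_D$, then $R_\Delta(n,m)\ge\rho/C$.
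\end{enumerate}
\end{theorem}

Part (ii) covers a categorical predictor with $D$ levels, and also vectors of word frequencies. When $\Delta=0$ the middle term is never below both of the others, so $\rho=\min\{b^2,D/n\}$ and $m$ plays no role. When $D$ and $b$ are fixed and $n$ is large, $\rho=D/n$. This is the regime of \citet{Azriel}, where only constants are at stake.

The new regime is the middle one. Let $\Delta=1$, let $bD$ be large, and ask for an excess risk equal to a small multiple of $b$. The number of labels needed is of order $\sqrt b\,D$ when $m=0$, and of order $bD$ once $m\ge D$. The reason is that a predictor should trust a label from a rare category more than one from a common category that carries only noise. A small labeled sample cannot tell the two kinds apart, but a large unlabeled sample can. The same mechanism makes comparing two unknown distributions harder than comparing one with a known distribution, and our lower bound borrows from that literature \citep{Chan,DK}.

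\subsection{Arbitrary models}\label{sec:gen}

By an \emph{$\ell_1$-constrained linear model} we mean a model $\{\sum_i\beta_i\phi_i:\sum_i|\beta_i|\le1\}$, where $\phi_1,\phi_2,\ldots$ are fixed covariates with values in $[-1/2,1/2]$. Recall the function $\psi$ from \eqref{eq:psi}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $0<\alpha<1$ and let $\F$ be any model with $R(n,\infty)=O(n^{-\alpha})$. Then $R(n,0)=O(n^{-\psi(\alpha)})$ if $\alpha\ne1/2$, and $R(n,0)=O(n^{-1/2}\log n)$ if $\alpha=1/2$.
\item[(ii)] Let $0<\alpha<1/2$ and $\psi(\alpha)\le\alpha_0\le\alpha$. There is an $\ell_1$-constrained linear model such that, for all $n\ge1$ and $0\le m\le\infty$,
\[
R(n,m)\asymp n^{-\alpha}+(n+m)^{-\alpha_0}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:region}
For $0<\alpha<1/2$, a model with $R(n,0)\asymp n^{-\alpha_0}$ and $R(n,\infty)\asymp n^{-\alpha}$ exists if and only if $\psi(\alpha)\le\alpha_0\le\alpha$. For $1/2\le\alpha<1$, every such model has $\alpha_0=\alpha$.
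\end{corollary}

Table \ref{tab:exp} restates the result in terms of the number of labels. Unlabeled data cannot improve a polynomial rate between $n^{-1/2}$ and $n^{-1}$, and they can improve every slower one.

\begin{table}[ht]
\caption{\footnotesize A model needs $\ve^{-q}$ labels for excess risk $\ve$ under total information. The entries are the largest possible orders of the number of labels that it needs without unlabeled data.}\label{tab:exp}
\begin{center}
\begin{tabular}{l|ccc}
 & $1<q<2$ & $2<q\le3$ & $q\ge3$\\ \hline
All distributions (Theorem \ref{thm:main}) & $\ve^{-q}$ & $\ve^{-(2q-2)}$ & $\ve^{-(q+1)}$\\
Correct model (Theorem \ref{thm:correct}) & $\ve^{-q}$ & $\ve^{-q}$ & $\ve^{-q}$
\end{tabular}
\end{center}
\end{table}

The models in part (ii) attain the bound \eqref{eq:trivial}, up to a constant, for every $n$ and $m$. Until the total information rate is reached, buying labels for the unlabeled observations would not improve the order of the minimax risk.

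The results also say how many unlabeled observations can ever be useful. If $R(n,\infty)=O(n^{-\alpha})$, then Proposition \ref{prop:couple} with $k=n$ shows that $m\ge n^{1+\alpha}$ gives the same order. For $\alpha\le1/3$ and $\alpha_0=\psi(\alpha)$, the model in part (ii) needs this many.

\subsection{The extremal model and its predictor (summary)}\label{sec:model}

The covariates are built from a code. A \emph{word} $w=(u,\sigma)$ assigns to each column $t\in\{1,\ldots,k^2\}$ a value $u(t)\in\{1,\ldots,Q\}$ and a sign $\sigma(t)\in\{-1,1\}$. Its \emph{graph} is the set $\Gamma_w$ of points $(t,u(t))$. The next lemma is proved by the standard random coding argument.

\begin{lemma}\label{lem:code}
For every $k\ge3$ and $0<\delta<1$ there are an integer $Q$ and a finite family $\mathcal C$ of words with the following properties.
\begin{enumerate}
\item[(a)] If values and signs are prescribed in $r\le k$ distinct columns, the fraction of the words that agree with them lies between $(1-\delta)(2Q)^{-r}$ and $(1+\delta)(2Q)^{-r}$.
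\item[(b)] For every set $T$ of at most $k^2$ points, at most $|T|$ words satisfy $|\Gamma_w\cap T|\ge k+2$.
\end{enumerate}
\end{lemma}

Fix $0<\alpha<1/2$ and put $p=1/\psi(\alpha)>2$, so that
\begin{equation}\label{eq:alpha}
\alpha=\min\Big\{\frac2{p+2},\frac1{p-1}\Big\}.
\end{equation}
For $j\ge1$ let $b_j=2^{-j}$ and $k_j=\lceil b_j^{-p}\rceil$. Take $Q_j$ and $\mathcal C_j$ from Lemma \ref{lem:code} with $k=k_j$ and $\delta=b_j$. Let $\X$ be the disjoint union of the regions $\X_j=\{1,\ldots,k_j^2\}\times\{1,\ldots,Q_j\}$. For $w=(u,\sigma)\in\mathcal C_j$ define
\[
\phi_w(t,z)=\sigma(t)\,1\{z=u(t)\}\ \text{ on }\X_j,\qquad \phi_w=0\ \text{ elsewhere}.
\]
The extremal model is the $\ell_1$-constrained linear model with covariates $b_j\phi_w$, $j\ge1$, $w\in\mathcal C_j$.

We now describe the predictor, for $n\ge4$ and finite $m$. Put $n_1=\lfloor n/4\rfloor$ and $N_1=\lfloor N/4\rfloor$. From disjoint observations form two labeled samples $I,I'$ of size $n_1$ and two covariate samples $J,J'$ of size $N_1$. Call the scale $j$ \emph{coarse} if $k_j<nb_j^2$, and \emph{fine} otherwise. Call a fine scale \emph{active} if $k_j\le N_1$ and $b_j\ge n^{-1/(p-1)}$.

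\begin{enumerate}
\item (Fit the coarse scales) Let $\hat g$ be the LSE, computed from $I$, over the members of the model that vanish on the fine regions.
\item (Repeat labels) For each active $j$, treat the points of $\X_j$ as categories, and code all other points by the zero vector. Compute \eqref{eq:est} from $I$ and $J$, with $\Lambda=N_1/k_j$ times the identity matrix and $c=(b_j^2n_1/k_j)^{1/3}/4$. Let $v_j$ be the resulting predictor, truncated to $[-1,1]$.
\item (Decode the covariates) For each active $j$, let $T_j$ be the set of points of $\X_j$ that occur among the first $\min\{N_1,k_j^2\}$ members of $J'$. List the words $w\in\mathcal C_j$ with $|\Gamma_w\cap T_j|\ge k_j+2$.
\item (Aggregate) The candidates are $0$, the functions $v_j$, and the functions $\pm b_j\phi_w$ for the listed words. Let $\hat h$ be their progressive mixture \citep{JRT}, computed from $I'$. The predictor is $\hat g+\hat h$.
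\end{enumerate}

\section{Correctly specified models}\label{sec:correct}

The improvement in Theorem \ref{thm:main} is due entirely to misspecification.

\begin{theorem}\label{thm:correct}
There is an absolute integer constant $C$ such that, for every model and every $n\ge1$,
\[
R_0(Cn,0)\le C\Big\{R_0(n,\infty)+\frac1n\Big\}.
\]
\end{theorem}

No convexity or entropy condition is needed, and no logarithm is lost. The theorem is the counterpart, for noisy labels, of the result of \citet{Asilis}. Their simulation argument does not apply directly, because a covariate that is drawn twice would need two independent labels. We use instead the local entropy method of \citet{LeCam} and \citet{Birge}. A small risk under total information limits the packing numbers of the model at every marginal, including the empirical one, and a supervised procedure needs nothing more.

\section{Discussion}\label{sec:dis}

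We compared the minimax excess risk of an arbitrary bounded model with and without unlabeled data. If the model is correct, the two agree up to constants and a term of order $1/n$. If it may be wrong, the rates can differ, and the function $\psi$ describes all the possibilities.

The extremal model is obtained from a random code and is not meant for use in practice. The estimator \eqref{eq:est} is simple, however, and Theorem \ref{thm:lin} shows that it saves a factor $\ve^{-1/2}$ in labels at accuracy $\ve$ in an ordinary linear model. It would be interesting to find a familiar model that attains the full factor $\ve^{-1}$.

Several other questions remain. We do not know whether the logarithm at $\alpha=1/2$ is necessary. Our bounds are in expectation, and we have not studied their versions with high probability. Finally, we measured the quality of prediction. The largest possible benefit of unlabeled data for estimating the best member of a general convex model is a different problem, which we leave open.

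\appendix

\section{Proofs}

In the lower bounds we use the following fact. Let $P$ be drawn from a prior and let $(X^*,Y^*)$ be a new observation from $P$. Then the average gain of any predictor is at most the \emph{Bayes gain} $E\{E(Y^*\mid X^*,\text{data})\}^2$. If $P_X$ is the same throughout the prior, this also applies under total information.

\subsection*{Proof of Proposition \ref{prop:couple}}

Fix $\eta>0$. Let $\mathcal A$ be a total information procedure that uses $k$ labels, takes values in $[-1,1]$, and has excess risk at most $r=R(k,\infty)+\eta$ under every distribution. Let $Z_0,\ldots,Z_N$ be i.i.d.\ from $P$. Here $Z_0$ is the new observation, $Z_1,\ldots,Z_n$ are the labeled observations, and the labels of the others are hidden. Let $\hat P$ be the empirical distribution of $Z_0,\ldots,Z_N$. Its marginal $\hat P_X$ is available when a prediction at the new covariate is requested.

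Draw indices $i_0,i_1,\ldots,i_k$ independently and uniformly from $\{0,\ldots,N\}$. Run $\mathcal A$ with the marginal $\hat P_X$ and the sample $Z_{i_1},\ldots,Z_{i_k}$, and let $\ell\in[0,4]$ be its squared error at $Z_{i_0}$. Applying the guarantee of $\mathcal A$ to $\hat P$ gives
\[
E\ell\le E\inf_{f\in\F}E_{\hat P}\{Y-f(X)\}^2+r\le\inf_{f\in\F}E_P\{Y-f(X)\}^2+r .
\]
The event $B=\{i_0\notin\{i_1,\ldots,i_k\}\}$ satisfies $P(B^c)\le k/(N+1)$. Therefore
\[
E(\ell\mid B)\le E\ell+E(\ell\mid B)P(B^c)\le E\ell+4k/(N+1).
\]
On $B$, rename the indices so that $i_0$ becomes $0$ and the distinct values among $i_1,\ldots,i_k$ become $1,2,\ldots$ in order of appearance. By exchangeability this does not change the conditional distribution of $\ell$. The renamed procedure uses only the labels of $Z_1,\ldots,Z_k$, and the pattern of ties can be simulated. It is therefore a valid predictor, with mean squared error $E(\ell\mid B)$. Let $\eta\to0$. \qed

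\subsection*{A bound for the estimator \eqref{eq:est}}

Put $\gamma=E(XY)$ and $\Sigma=E(XX^T)$, so that the gain of $x\mapsto\beta^Tx$ is $G(\beta)=2\gamma^T\beta-\beta^T\Sigma\beta$. The proof of the next lemma uses leave-one-out identities in the manner of \citet{FW}.

\begin{lemma}\label{lem:ridge}
Suppose that $X^T\Lambda^{-1}X\le\tau\le1$ almost surely and that $0<c\le1/4$. Then for every $\beta\in\mathbb{R}^D$,
\[
EG(\hat\beta)\ \ge\ 2\gamma^T\beta-\frac1c\,\beta^T\Big(\Sigma+\frac{\Lambda}{N_1}\Big)\beta-\frac{16c^2}{n_1}\min\{D,(N_1+2)\tau\}.
\]
\end{lemma}

\noindent{\bf Proof.}
Let $A=N_1\gamma^TE(S^{-1})\gamma$, so that $E(\gamma^T\hat\beta)=cA$. Let $X,X'$ be two further independent covariate vectors. Since $\hat\gamma$ is independent of $S$ and $Y^2\le1$,
\begin{equation}\label{eq:quad}
E(\hat\beta^T\Sigma\hat\beta)\le c^2N_1^2\Big\{E(X^TS^{-1}\gamma)^2+\frac1{n_1}E(X^TS^{-1}X')^2\Big\}.
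\end{equation}

For the first term put $S_+=S+XX^T$. The Sherman--Morrison formula gives
\[
X^TS^{-1}\gamma=(1+X^TS^{-1}X)\,X^TS_+^{-1}\gamma,
\]
and the first factor is at most $2$. The $N_1+1$ vectors in $S_+$ are exchangeable, so
\[
E(X^TS^{-1}\gamma)^2\le\frac4{N_1+1}E\{\gamma^TS_+^{-1}(S_+-\Lambda)S_+^{-1}\gamma\}\le\frac4{N_1+1}\gamma^TE(S^{-1})\gamma\le\frac{4A}{N_1^2}.
\]

For the second term let $Z$ be the matrix with columns $X,X'$, and let $W=Z^TS^{-1}Z$. Then $Z^T(S+ZZ^T)^{-1}Z=I-(I+W)^{-1}$. Its off-diagonal entry is $W_{12}/\det(I+W)$, and $\det(I+W)\le4$. This entry is also an off-diagonal entry of the matrix $H$ with entries $X_i^T(S+ZZ^T)^{-1}X_l$, where $i,l$ run over all $N_1+2$ vectors. The eigenvalues of $H$ lie in $[0,1]$, its rank is at most $D$, and its diagonal entries are at most $\tau$. Hence $\operatorname{tr}H^2\le\min\{D,(N_1+2)\tau\}$. By exchangeability,
\[
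E(X^TS^{-1}X')^2=EW_{12}^2\le\frac{16\min\{D,(N_1+2)\tau\}}{(N_1+2)(N_1+1)} .
\]

Substituting in \eqref{eq:quad} and using $4c^2\le c$, we obtain
\[
EG(\hat\beta)\ge cA-16c^2\min\{D,(N_1+2)\tau\}/n_1 .
\]
Finally, let $B=E(S)/N_1=\Sigma+\Lambda/N_1$. Matrix inversion is convex, so $A\ge\gamma^TB^{-1}\gamma$. Therefore $2\gamma^T\beta\le cA+\beta^TB\beta/c$, and the lemma follows. \qed

\subsection*{Proof of Theorem \ref{thm:lin}}

\noindent\underline{\em Part (i).}
We may take $m$ finite, since $R_\Delta(n,\infty)\le R_\Delta(n,m)$. The zero predictor has excess risk at most $2b\|\theta\|\le2b(b+\Delta)$.

For the LSE we recall the stability argument; see \citet{KL}. Consider $n+1$ observations $(x_i,y_i)$ and put $S_0=\sum_ix_ix_i^T$. Let $\bar\beta$ be the LSE over $K$, let $\bar\beta_i$ be the LSE without observation $i$, and break ties by minimal norm. Put $d_i=\bar\beta_i-\bar\beta$. Adding the two first-order optimality conditions gives
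\[
d_i^TS_0d_i\le(x_i^T\bar\beta_i-y_i)\,x_i^Td_i\le(1+b)|x_i^Td_i|.
\]
Also $(x_i^Td_i)^2\le h_i\,d_i^TS_0d_i$, where the leverages $h_i=x_i^TS_0^+x_i$ sum to at most $D$. Hence $|x_i^Td_i|\le(1+b)h_i$, and the squared errors of $\bar\beta_i$ and $\bar\beta$ at observation $i$ differ by at most $2(1+b)^2h_i$. Averaging over $i$ and taking expectations bounds the excess risk of the LSE by $5D/n$.

Suppose now that $\rho$ equals its middle term. By \citet{KW} there is a probability measure $\nu$ on $\X$ such that $M=\int xx^Td\nu$ is invertible and $x^TM^{-1}x\le D$ on $\X$. Apply Lemma \ref{lem:ridge} with $\Lambda=DM$, $\tau=1$, $n_1=\lceil n/2\rceil$ and $N_1=N-n_1\ge N/3$. Put $V=1+D/N$ and $U=\min\{D,N\}/n$. For $\beta\in K$ both $\beta^T\Sigma\beta$ and $\beta^TM\beta$ are at most $b^2$. The excess risk is therefore at most
\[
3b^2V/c+64c^2U .
\]
Let $t=(b^2V/U)^{1/3}$. Since $VU\le2D/n$, we have $t^2U=(b^4V^2U)^{1/3}\le2^{1/3}\rho$. Moreover $U\ge\rho$: if $D\le N$ then $U=D/n$, and otherwise $U\ge1\ge b(b+\Delta)$. Hence $t\le2$, and $c=t/8$ is admissible. This choice gives the bound $25t^2U\le32\rho$.

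\medskip\noindent\underline{\em Part (ii).}
Let $L=\min\{D,N\}$ and $s=D^2/(nL)$. For a small absolute constant $\kappa\le1/2$, put
\[
a=\kappa\min\{b+\Delta,\ (bs)^{1/3},\ s^{1/2}\},\qquad a'=\min\{a,b\}.
\]
Assign to the categories $j=1,\ldots,D$ independent pairs $(\mu_j,\theta_j)$. With probability $L/(2D)$ let $(\mu_j,\theta_j)=(1/L,0)$. Otherwise let $\mu_j=1/D$ and let $\theta_j=\pm a$ with equal probabilities. The total weight $|\mu|=\sum_j\mu_j$ satisfies $|\mu|\ge1$ and $E|\mu|\le3/2$.

Let $X=e_j$ with probability $\mu_j/|\mu|$, and then let $Y=\pm1$ with mean $\theta_j$. The distance from $\theta$ to the model is at most $(a-b)_+\le\Delta$. If $m=\infty$ then $L=D$ and $P_X$ is always uniform; in that case the unlabeled observations are omitted below. Write
\[
G_\mu(f)=|\mu|G(f)=\sum_j\mu_j(2\theta_jf_j-f_j^2).
\]
The member $f^\circ=a'\operatorname{sign}\theta$ of the model satisfies $G_\mu(f^\circ)\ge0$ and $EG_\mu(f^\circ)\ge aa'/2$.

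Consider the experiment in which the two sample sizes are independent Poisson variables with means $4n|\mu|$ and $4m|\mu|$. By Chebyshev's inequality, they are at least $n$ and $m$ with conditional probability at least $9/16$. Suppose that $\hat f$ has excess risk at most $r\ge0$ under all the above distributions. Let $\tilde f$ equal $\hat f$, computed from the first observations, when there are enough of them, and let $\tilde f=0$ otherwise. Given the parameters, the expectation of $G_\mu(\tilde f)$ is at least $G_\mu(f^\circ)/2-|\mu|r$. Thus
\begin{equation}\label{eq:poisson}
\tfrac32\,r\ge\tfrac14\,aa'-\mathcal B,
\end{equation}
where $\mathcal B$ is the largest value of $EG_\mu$ over all predictors in the Poisson experiment.

In this experiment the categories are independent. Each yields a triple $o$ of independent Poisson counts: labels $+1$, labels $-1$, and unlabeled observations. Let $p_\pm$ and $p_0$ be the distributions of $o$ when $\theta_j=\pm a$ and $\theta_j=0$. Their mean vectors are
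\[
\frac1D\big(2n(1\pm a),\,2n(1\mp a),\,4m\big)\qquad\text{and}\qquad\frac1L\,(2n,\,2n,\,4m).
\]
Maximize over $f_j$ for each value of $o$, and keep only the contribution of $\theta_j=0$ in the denominator. This gives
\[
\mathcal B=D\sum_o\frac{[E\{\mu_1\theta_11(o_1=o)\}]^2}{E\{\mu_11(o_1=o)\}}\le\frac{a^2}2\sum_o\frac{\{p_+(o)-p_-(o)\}^2}{p_0(o)} .
\]
For products of Poisson distributions with mean vectors $x,y,z$, we have
\[
\sum_o\frac{p_x(o)p_y(o)}{p_z(o)}=\exp\Big\{\sum_i\frac{(x_i-z_i)(y_i-z_i)}{z_i}\Big\}.
\]
It follows that
\[
\sum_o\frac{\{p_+(o)-p_-(o)\}^2}{p_0(o)}=4e^{\zeta}\sinh(4a^2/s),\qquad\zeta=\frac{4N}{L}\Big(1-\frac LD\Big)^2,
\]
where $\zeta=0$ if $L=D$, and $\zeta\le4$ if $L=N$. Since $4a^2\le s$ and $a^3/s\le\kappa^2a'$, we get $\mathcal B\le16e^4a^4/s\le16e^4\kappa^2aa'$. For $\kappa$ small enough, \eqref{eq:poisson} gives $r\ge aa'/12$.

Both $(bs)^{2/3}$ and $bs^{1/2}$ are weighted geometric means of $(b^4s)^{1/3}$ and $s$. Hence
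\[
aa'=\min\{a^2,ab\}\ge\kappa^2\min\{b(b+\Delta),\ (b^4s)^{1/3},\ s\}.
\]
The result follows because $s=(D/n)\max\{1,D/N\}$. \qed

\subsection*{A bound on packing numbers}

\begin{lemma}\label{lem:fano}
Suppose that $\ve^2>2R_0(n,\infty)$. Let $\nu$ be a finitely supported distribution on $\X$, and measure distances in $L_2(\nu)$. If $\mathcal G\subset\F$ lies within distance $t$ of some $f\in\F$, and its members are more than $2\ve$ apart, then $\log|\mathcal G|\le3nt^2+2$.
\end{lemma}

\noindent{\bf Proof.}
The set $\mathcal G$ is finite, and we may assume $|\mathcal G|\ge2$. Draw $g$ uniformly from $\mathcal G$, let $P_X=\nu$, and let $Y=\pm1$ with mean $g(X)$. Since $|f|\le1/2$, the Kullback--Leibler divergence from the distribution defined by $f$ is at most $4t^2/3$ per observation. Some total information procedure has risk below $\ve^2/2$. By Markov's inequality, the member of $\mathcal G$ nearest to its output is $g$ with probability above $1/2$. Fano's inequality gives $\log|\mathcal G|\le2(4nt^2/3+\log2)$. \qed

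\subsection*{Proof of Lemma \ref{lem:code}}

Draw $Q^{k+1}$ words independently and uniformly, and let $Q\to\infty$ with $k$ and $\delta$ fixed. Words are counted with multiplicity.

The number of words that agree with a given prescription in (a) is binomial, with mean at least $Q2^{-k}$. By the Chernoff bound, it violates (a) with probability at most $2\exp(-\delta^2Q2^{-k}/3)$. The number of prescriptions is polynomial in $Q$, so (a) holds with probability tending to one.

For a fixed set $T$ of size $t\le k^2$, a word satisfies $|\Gamma_w\cap T|\ge k+2$ with probability at most $(k^2/Q)^{k+2}$. The probability that some $T$ of size $t$ has $t+1$ such words is at most
\[
(k^2Q)^t\,\big\{Q^{k+1}(k^2/Q)^{k+2}\big\}^{t+1}=O(1/Q).
\]
Summing over $t\le k^2$ shows that (b) also holds with probability tending to one. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

\noindent\underline{\em Part (i).}
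For $\alpha\le1/3$, apply Proposition \ref{prop:couple} with $m=0$ and $k=\lceil n^{1/(1+\alpha)}\rceil$.

For $\alpha>1/3$, choose $A\ge1$ with $R_0(n,\infty)\le R(n,\infty)\le An^{-\alpha}$ for all $n$, and put $p=2/\alpha-2>0$. Given $0<\ve\le1$, apply Lemma \ref{lem:fano} with $n=\lceil(3A/\ve^2)^{1/\alpha}\rceil$ and $t=4\ve$. In every empirical $L_2$ norm, the part of $\F$ within distance $4\ve$ of any of its members is then covered by $\exp(C\ve^{-p})$ balls of radius $2\ve$ with centers in $\F$. The diameter of $\F$ is at most $1$. Halving the radius repeatedly, we find that the logarithm of the $\ve$-covering number of $\F$ is at most $C'\ve^{-p}$, in every empirical $L_2$ norm.

Under this condition, for bounded labels and a bounded model, \citet[Theorem 2]{RST} show that $R(n,0)$ is at most a constant times $n^{-2/(2+p)}$ if $p<2$, $n^{-1/2}\log n$ if $p=2$, and $n^{-1/p}$ if $p>2$. Since $2/(2+p)=\alpha$ and $1/p=\alpha/(2-2\alpha)$, this is the assertion.

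\medskip\noindent\underline{\em Part (ii).}
In Steps 1--4 we take $\alpha_0=\psi(\alpha)=1/p$ and use the model of Section \ref{sec:model}. When a scale $j$ is fixed, we write $b$ and $k$ for $b_j$ and $k_j$.

\smallskip\noindent{\em Step 1: $R(n,m)\gtrsim N^{-1/p}$.}
Let $j$ be the smallest scale with $k_j>N$, so that $b\gtrsim N^{-1/p}$. Draw $w=(u,\sigma)$ uniformly from $\mathcal C_j$. Let $t$ be a uniform column, and put $X=(t,u(t))$ and $Y=\sigma(t)$. The member $b\phi_w$ has gain $2b-b^2\ge3b/2$.

Reveal all $N$ labels to the predictor. The column of the new observation has appeared before with probability at most $N/k^2\le1/k\le b^2$. If it has not appeared, the posterior distribution of $w$ is uniform on the words that agree with the data and with $X^*$. At most $N+1\le k$ columns are involved, so Lemma \ref{lem:code}(a) shows that the posterior mean of $Y^*$ is at most $\delta=b$ in absolute value. The Bayes gain is thus at most $2b^2\le b$, and $R(n,m)\ge b/2$.

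\smallskip\noindent{\em Step 2: $R(n,\infty)\gtrsim n^{-\alpha}$.}
Fix a scale, and let $X$ be uniform on the points $(1,1),\ldots,(k,1)$ of $\X_j$. Let $\xi_1,\ldots,\xi_k$ be independent uniform signs. At the $i$-th point let $Y=\pm1$ with mean $a\xi_i$, where $b\le a\le1$. By Lemma \ref{lem:code}(a), some $b\phi_w$ equals $b\xi_i$ at the $i$-th point for every $i$. Its gain is $2ab-b^2\ge ab$.

One observation carries mutual information at most $a^2$ about $\xi$. By Pinsker's inequality and the independence of the signs, the Bayes gain is
\[
\frac{a^2}k\sum_{i=1}^kE\{E(\xi_i\mid\text{data})\}^2\le\frac{2a^2}k\sum_{i=1}^kI(\xi_i;\text{data})\le\frac{2a^2}kI(\xi;\text{data})\le\frac{2a^4n}k .
\]
Hence $R(n,\infty)\ge ab-2a^4n/k$. The smallest scale with $k\ge4nb^2$, together with $a=b$, gives $R(n,\infty)\ge b^2/2\gtrsim n^{-2/(p+2)}$. The smallest scale with $kb\ge4n$, together with $a=1$, gives $R(n,\infty)\ge b/2\gtrsim n^{-1/(p-1)}$. By \eqref{eq:alpha} and \eqref{eq:trivial}, the lower bound is proved.

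\smallskip\noindent{\em Step 3: the upper bound on the coarse regions.}
We may assume that $n\ge4$ and $m<\infty$. Let $\F_c$ consist of the members of $\F$ that vanish on the fine regions. Splitting a member of $\F$ into its coarse and fine parts, and dropping the quadratic term in the gain of the latter, we get
\begin{equation}\label{eq:split}
\sup_{f\in\F}G(f)\le\sup_{g\in\F_c}G(g)+\lambda,\qquad\lambda=\sup_{j\text{ fine},\,w\in\mathcal C_j}2b_j|\ip{\theta}{\phi_w}| .
\end{equation}
Also $G(\hat g+\hat h)=G(\hat g)+G(\hat h)$, because the supports are disjoint.

For $w\in\mathcal C_j$, the sets $\{\phi_w=1\}$ form a class of VC dimension at most $k_j+2$. Indeed, a shattered set $T$ of size $k_j+3\le k_j^2$ has $k_j+4$ subsets of size at least $k_j+2$. Each would need its own word, contrary to Lemma \ref{lem:code}(b). The same holds for the sets $\{\phi_w=-1\}$.

A class of sets with VC dimension $v$ has Rademacher average at most $C\sqrt{v/n_1}$ \citep[Section 8.3]{Vershynin}. The Rademacher average of $\F_c$ equals that of its covariates and their negatives. Symmetrization and contraction therefore give
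\begin{equation}\label{eq:coarse}
\sup_{g\in\F_c}G(g)-EG(\hat g)\lesssim\sum_{j\text{ coarse}}b_j\sqrt{k_j/n}\lesssim n^{-2/(p+2)} .
\end{equation}
In the last step we used that $p>2$ and that coarse scales satisfy $b_j>n^{-1/(p+2)}$.

\smallskip\noindent{\em Step 4: the upper bound on the fine regions.}
Let $G^*$ be the largest gain among the candidates. Put $r=n^{-\alpha}+N^{-1/p}$. Fix a fine scale $j$ and a function $f=\pm b\phi_w$ with $w\in\mathcal C_j$. We claim that
\begin{equation}\label{eq:claim}
EG^*\ge2\ip{\theta}{f}-Cr,
\end{equation}
where $C$ depends only on $p$. If $j$ is not active, then $b\lesssim N^{-1/p}+n^{-1/(p-1)}\lesssim r$, and the candidate $0$ suffices.

Let $j$ be active, so that $n^{-1/(p-1)}\le b\lesssim n^{-1/(p+2)}$. In particular $b^2\lesssim r$. Apply Lemma \ref{lem:ridge} with $\tau=k/N_1\le1$; note that $c\le1/4$ because the scale is fine, and that $(N_1+2)\tau\le3k$. Let $h$ be any function that is bounded by $b$ and supported on at most $k+1$ points of $\X_j$. Its coefficient vector $\beta$ satisfies $\beta^T(\Sigma+\Lambda/N_1)\beta\le3b^2$. Hence
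\begin{equation}\label{eq:sparse}
EG(v_j)\ge2\ip{\theta}{h}-\frac{3b^2}c-\frac{48c^2k}{n_1}=2\ip{\theta}{h}-15\Big(\frac{b^4k}{n_1}\Big)^{1/3}.
\end{equation}
The last term is of order $(b^{4-p}/n)^{1/3}$, which is monotone in $b$. At the two ends of the range of $b$ it is of order $n^{-1/(p-1)}$ and $n^{-2/(p+2)}$. It is therefore at most $Cr$.

Now condition on the sample $J'$, which is independent of $v_j$. If $w$ is listed, then $f$ is a candidate and $G(f)\ge2\ip{\theta}{f}-b^2$. If $w$ is not listed, then $h=f1_{T_j}$ is supported on at most $k+1$ points, so \eqref{eq:sparse} applies to it. Moreover,
\[
2\ip{\theta}{f}\le2\ip{\theta}{h}+2bP_X(\Gamma_w\setminus T_j).
\]
It remains to bound the expectation of the last term on the event that $w$ is not listed.

Let $N_j=\min\{N_1,k^2\}$, and add a fresh covariate to the $N_j$ covariates that define $T_j$. Suppose that $w$ is not listed and that the fresh covariate falls in $\Gamma_w\setminus T_j$. Then the $N_j+1$ covariates contain at most $k+2$ distinct points of $\Gamma_w$, and the fresh one is such a point that occurs only once. By exchangeability this has probability at most $(k+2)/(N_j+1)$. Since $b^{-p}\le k\le N_1$,
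\[
\frac{b(k+2)}{N_j+1}\lesssim\frac{b^{1-p}}{N_1}+\frac bk\lesssim N^{-1/p}+b^2\lesssim r .
\]
This proves \eqref{eq:claim}, and hence $EG^*\ge\lambda-Cr$.

For any $M$ fixed functions with values in $[-1,1]$, the progressive mixture is a convex combination of them whose expected squared error exceeds the best of the $M$ by at most $C\log(M)/n_1$ \citep{JRT}. Active scales have $k_j\le2n^2$, and by Lemma \ref{lem:code}(b) each lists at most $k_j^2$ words. So $\log M\lesssim\log n$, and $EG(\hat h)\ge\lambda-Cr$. Together with \eqref{eq:split} and \eqref{eq:coarse}, this gives $R(n,m)\lesssim r$.

\smallskip\noindent{\em Step 5: the case $\psi(\alpha)<\alpha_0\le\alpha$.}
The function $\psi$ maps $(0,1/2)$ increasingly onto itself, so $\alpha_0=\psi(\alpha_1)$ for some $\alpha<\alpha_1<1/2$. Let $\F'$ be the extremal model for $\alpha_1$. Add new regions $\{0,1\}^{l_j}$ with $l_j=\lceil b_j^{-1/\alpha}\rceil$. On the $j$-th of them use the covariates $b_j(-1)^{w^Tx}$, $w\in\{0,1\}^{l_j}$, extended by zero. Let $\F''$ be the $\ell_1$-constrained model of the new covariates. We show that its minimax excess risk is of order $n^{-\alpha}$ for every $m$.

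For the upper bound use the LSE over the scales with $l_j\le n$. Its excess risk on these scales is at most a constant times $\sum_{l_j\le n}b_j\sqrt{l_j/n}\lesssim n^{-\alpha}$. The omitted scales have $b_j\lesssim n^{-\alpha}$ and add at most twice this amount.

For the lower bound take the smallest $j$ with $l_j\ge2n$. Let $X$ and $w$ be uniform on $\{0,1\}^{l_j}$, and let $Y=(-1)^{w^TX}$. The new label has posterior mean zero unless $X^*$ lies in the span, modulo 2, of the labeled covariates. The Bayes gain is thus at most $2^{n-l_j}\le2^{-l_j/2}\le b_j$, while the model contains a member with gain at least $3b_j/2$. The excess risk is at least $b_j/2\gtrsim n^{-\alpha}$.

Finally, let $\F$ be the $\ell_1$-constrained model of all the covariates. Then $\F'\cup\F''\subset\F\subset\F'+\F''$, so both lower bounds apply to $\F$. Steps 3 and 4 hold for any distribution on the enlarged space, and the two predictors vanish outside their own regions. Their sum therefore has excess risk at most the sum of the two upper bounds. Hence
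\[
R(n,m)\asymp n^{-\alpha}+n^{-\alpha_1}+N^{-\alpha_0}\asymp n^{-\alpha}+N^{-\alpha_0}.\qquad\qed
\]

Corollary \ref{cor:region} follows from the theorem and from $R(n,0)\ge R(n,\infty)$.

\subsection*{Proof of Theorem \ref{thm:correct}}

Let $\ve^2=3R_0(n,\infty)+1/n$ and $k=13\cdot144\,n$. We construct a predictor from $2k-1$ labeled observations. Let $\nu$ be the empirical distribution of their covariates together with the new covariate $X^*$, and write $\|\cdot\|_\nu$ for the $L_2(\nu)$ norm. Choose, as a function of $\nu$ alone, a maximal set $\mathcal G\subset\F$ whose members are more than $2\ve$ apart. Let $\hat g$ be the LSE over $\mathcal G$ computed from the first $k$ observations, and predict $\hat g(X^*)$.

Suppose that $\theta\in\F$, and condition on $\nu$. The first $k$ covariates are then a sample without replacement from the $2k$ points. Choose $g_0\in\mathcal G$ with $\|g_0-\theta\|_\nu\le2\ve$. Fix $g\in\mathcal G$ with $t=\|g-\theta\|_\nu\ge4\ve$, and put
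\[
Z=\{Y-g_0(X)\}^2-\{Y-g(X)\}^2 .
\]
Then $|Z|\le3|g(X)-g_0(X)|\le3$. When $X$ is drawn from $\nu$, we have $EZ\le-3t^2/4$ and $EZ^2\le81t^2/4$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $Ee^{Z/54}\le e^{-t^2/144}$.

The labels are independent given the covariates. By Maclaurin's inequality, the average over $k$-subsets of a product of non-negative numbers is at most the $k$-th power of their mean. Therefore
\[
P(\hat g=g\mid\nu)\le P\Big(\sum_{i=1}^kZ_i\ge0\ \Big|\ \nu\Big)\le e^{-kt^2/144}=e^{-13nt^2}.
\]

For $l\ge2$, Lemma \ref{lem:fano} shows that at most $\exp(12\cdot4^ln\ve^2+2)$ members of $\mathcal G$ satisfy $2^l\ve\le\|g-\theta\|_\nu<2^{l+1}\ve$. Since $n\ve^2\ge1$, the probability that $\hat g$ is one of them is at most $\exp(2-4^l)$. Summing over $l$ gives $E\|\hat g-\theta\|_\nu^2\le17\ve^2$.

Given $\nu$ and the first $k$ observations, $X^*$ is uniform on the remaining $k$ points. Hence
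\[
E\{\hat g(X^*)-\theta(X^*)\}^2\le2E\|\hat g-\theta\|_\nu^2\le34\ve^2 .
\]
Thus $R_0(2k-1,0)\le102R_0(n,\infty)+34/n$, which proves the theorem. \qed

\end{document}
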